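\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathfrak{D}}
\newcommand{\core}{\mathfrak{c}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\wt}{\operatorname{wt}}

\title{Recovering a rational Dyck path from the zeta map by a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rational Dyck path, zeta map, eta map, sweep map, core partition,
rearrangement inequality}

\begin{document}

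\begin{abstract}
Ceballos, Denton, and Hanusa proved that a rational Dyck path $P$ can be
recovered from the zeta images of $P$ and of its conjugate. We give a short
proof that needs only the first of these images: if two paths have the same
zeta image, then their levels achieve equality in the rearrangement
inequality, and so the paths coincide. The explicit recovery formula of
Ceballos, Denton, and Hanusa is read from the same identity.

The argument also reproves, in a few lines, the theorem of Thomas and Williams
that zeta is a bijection. It gives a way to invert zeta by repeated sorting,
and it extends to the general sweep maps of Armstrong, Loehr, and Warrington.
\end{abstract}

\maketitle

\section{Introduction}

Fix coprime positive integers $a$ and $b$, and write $\DD_{a,b}$ for the set
of \emph{$(a,b)$-Dyck paths}. These are the paths of north and east steps that
join $(0,0)$ to $(b,a)$ and on which the \emph{level} $by-ax$ is never
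negative. The \emph{zeta map} $\zeta$ sorts the steps of such a path by the
levels at which they start. Its companion, the \emph{eta map} $\eta$, sorts
them in decreasing order of the levels at which they end.

The zeta map comes from the theory of $q,t$-Catalan numbers \cite{Haglund}. Its
rational version was described in terms of cores \cite{AHJ}, semimodules
\cite{GM}, and sweeps \cite{ALW}. Since sorting discards the levels, it is not
clear that $\zeta$ can be undone, and for years this was known only in special
cases such as $b=am\pm1$ \cite{Loehr,GM}. Ceballos, Denton, and Hanusa showed
that it can be undone for all $a$ and $b$ if one is also given the image of the
conjugate path $P^c$. Their main theorem uses an explicit map $\iota$, which we
recall in Definition~\ref{def:iota}.

\begin{theorem}[{\cite[Proposition 5.5 and Theorem 6.3]{CDH}}]\label{thm:pair}
Every $P\in\DD_{a,b}$ is determined by $\zeta(P)$ and $\zeta(P^c)$. More
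precisely, $\zeta(P^c)=\eta(P)$, the matching permutation of the pair
$(\zeta(P),\eta(P))$ is a single cycle, and $\iota(\zeta(P),\eta(P))=P$.
\end{theorem}

They conjectured that the second image carries no additional information. This
was confirmed by Thomas and Williams.

\begin{theorem}[\cite{TW}]\label{thm:zeta}
Every $P\in\DD_{a,b}$ is determined by $\zeta(P)$ alone, and $\zeta$ is a
bijection of $\DD_{a,b}$.
\end{theorem}

Our aim is to prove both theorems from a single identity. Let
$r_1<\dots<r_n$ be the levels of $P$, and let $r_{\gamma(i)}$ be the level that
$P$ visits just after $r_i$. The word $\zeta(P)$ is nothing but the list of
displacements $r_{\gamma(i)}-r_i$. If a second path, with levels $s_i$ and
permutation $\delta$, has the same list, then
\[
r_{\gamma(i)}-s_{\delta(i)}=r_i-s_i\qquad\text{for all } i.
\]
Square and sum. The rearrangement inequality forces $\gamma=\delta$, and the
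two paths are equal.

The earlier proofs of Theorem~\ref{thm:zeta} all construct a preimage. Thomas
and Williams \cite{TW} pass to a modular sweep map and single out an extremal
``equitable partition''. Garsia and Xin \cite{GX} raise the arrows of a path
diagram one unit at a time and prove that the process stops at a balanced
diagram; see also \cite{WXZ}. Their balance condition is equivalent to our
identity~\eqref{eq:main}. The work closest to ours is that of McCammond,
Thomas, and Williams \cite{MTW}, who invert the more general zeta map on
rational parking functions. The idea that translating and then sorting cannot
increase Euclidean distance is theirs in this subject. They apply it one letter
at a time, and combine it with a study of fixed-point sets, Brouwer's theorem,
and an encoding of paths by filters. The new point here is to move all $a+b$
levels at once. The equality case of one inequality is then the whole proof,
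with no algorithm, termination argument, or existence theorem. We have not seen
this argument in the literature.

Section~\ref{sec:notation} sets up notation and Section~\ref{sec:proof} proves
both theorems, assuming no outside results. The matching step in the formula
for $\iota$ is the one observed in \cite{CDH}, but we do not need the row
length fillings and skew inversions that lead up to it there. We define $\zeta$
and $\eta$ by sorting, while \cite{CDH} starts from cores, so in
Section~\ref{sec:cores} we check directly that the definitions agree.
Section~\ref{sec:further} contains two further applications and is not used
elsewhere.

\section{Background and notation}\label{sec:notation}

Put $n=a+b$. We write a path as a word in the letters $N$ and $E$, and we
identify each letter with the change of level that it causes:
\[
N=b,\qquad E=-a.
\]
A word with $a$ letters $N$ and $b$ letters $E$ lies in $\DD_{a,b}$ exactly
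when its partial sums are nonnegative.

Let $P\in\DD_{a,b}$. Both letters are congruent to $b$ modulo $n$, so the level
after $k$ steps is congruent to $kb$. As $\gcd(b,n)=1$, the levels for
$k=0,\dots,n-1$ are distinct, and the last step returns to level $0$. Thus $P$
is a closed tour through $n$ distinct levels, and we record the following data.
\begin{itemize}
\item The levels of $P$ in increasing order are $0=r_1<r_2<\dots<r_n$.
\item The step leaving $r_i$ is $w_i$, and the step arriving at $r_i$ is $v_i$.
\item The level visited just after $r_i$ is $r_{\gamma(i)}$. This defines an
$n$-cycle $\gamma=\gamma_P$.
\end{itemize}
By construction,
\begin{equation}\label{eq:main}
r_{\gamma(i)}-r_i=w_i=v_{\gamma(i)}\qquad(1\le i\le n),
\end{equation}
and following the tour from level $0$ gives
\begin{equation}\label{eq:tour}
P=w_1\,w_{\gamma(1)}\,w_{\gamma^2(1)}\cdots w_{\gamma^{n-1}(1)}.
\end{equation}

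\begin{definition}[\cite{ALW,CDH}]\label{def:zeta}
Set $\zeta(P)=w_1w_2\cdots w_n$ and $\eta(P)=v_n\cdots v_2v_1$. To form the
\emph{conjugate} $P^c$, cut $P$ at its point of highest level and exchange the
two pieces, which gives the cyclic shift of $P$ lying below the diagonal. Then
reverse the word, that is, rotate the path by $180^\circ$.
\end{definition}

\begin{definition}[{\cite[Definition 6.2]{CDH}}]\label{def:iota}
Let $Q,R\in\DD_{a,b}$. Their \emph{matching permutation} sends the position of
the $k$th $N$ of $Q$ to the position of the $k$th $N$ in the reverse of $R$,
and does the same for the letters $E$. (Pictorially, it matches the steps of
$Q$ with the steps of the rotated path $R$ in the same row or column.) Suppose
it is a single cycle $(\sigma_1,\dots,\sigma_n)$, and put
$\sigma_1=\sigma_{n+1}=1$. Then $\iota(Q,R)$ is the path whose $j$th step is
$E$ if $\sigma_j>\sigma_{j+1}$ and is $N$ otherwise.
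\end{definition}

\begin{example}\label{ex:running}
We borrow from \cite{CDH} the $(5,8)$-Dyck path $P=NNNENEEENEEEE$. Its data are
as follows.
\[
\begin{array}{c|ccccccccccccc}
i        &1&2&3&4 &5 &6 &7 &8 &9 &10&11&12&13\\ \hline
r_i      &0&5&8&10&12&15&16&17&19&20&22&24&27\\
w_i      &N&E&N&E &N &E &N &E &N &E &E &E &E\\
v_i      &E&E&N&E &E &E &N &E &E &N &E &N &N\\
\gamma(i)&3&1&7&2 &10&4 &12&5 &13&6 &8 &9 &11
\end{array}
\]
So $\zeta(P)=NENENENENEEEE$ and $\eta(P)=NNENEENEEENEE$.
\end{example}

\section{Recovering a path from zeta (and eta)}\label{sec:proof}

\subsection{The path is determined by zeta}

Our only tool is the classical rearrangement inequality
\cite[Theorem 368]{HLP}, whose proof we include.

\begin{lemma}\label{lem:rearr}
For real numbers $x_1<\dots<x_n$ and $y_1<\dots<y_n$ and permutations
$\alpha\neq\beta$,
\[
\sum_i\bigl(x_{\alpha(i)}-y_{\beta(i)}\bigr)^2>\sum_i(x_i-y_i)^2 .
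\]
\end{lemma}

\begin{proof}
Reindex so that $\alpha$ is the identity. If $i<j$ and $\beta(i)>\beta(j)$,
exchanging $\beta(i)$ and $\beta(j)$ lowers the left side by
$2(x_j-x_i)(y_{\beta(i)}-y_{\beta(j)})>0$. So the identity is the only
permutation that minimizes it.
\end{proof}

\begin{lemma}\label{lem:key}
Let $r_1<\dots<r_n$ be real numbers, let $\gamma$ be a permutation, and put
$w_i=r_{\gamma(i)}-r_i$.
\begin{enumerate}
\item[(i)] The list $(w_1,\dots,w_n)$ determines $\gamma$.
\item[(ii)] We have $w_1+\dots+w_k\ge0$, with equality only if $\gamma$
preserves $\{1,\dots,k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $s_1<\dots<s_n$ and $\delta$ give the same list. Then
$r_{\gamma(i)}-s_{\delta(i)}=r_i-s_i$ for all $i$. Squaring and summing gives
$\gamma=\delta$ by Lemma~\ref{lem:rearr}.

(ii) This is the sum of $r_{\gamma(1)},\dots,r_{\gamma(k)}$ minus the sum of
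the $k$ smallest $r_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
By \eqref{eq:main} and Lemma~\ref{lem:key}, the word $\zeta(P)=w_1\cdots w_n$
is a Dyck path and determines $\gamma$. By \eqref{eq:tour} it determines $P$.
An injection of the finite set $\DD_{a,b}$ into itself is a bijection.
\end{proof}

\subsection{The explicit formula when eta is known}

The first sentence of Theorem~\ref{thm:pair} is now proved. The rest is read
from \eqref{eq:main}, independently of the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
The path $P^c$ runs through the tour of $P$ backwards from $r_n$. Its levels
are therefore the numbers $r_n-r_i\geq0$, and the step leaving $r_n-r_i$ is
$v_i$. Hence $\zeta(P^c)=v_n\cdots v_1=\eta(P)$.

By \eqref{eq:main}, $\gamma$ sends the positions of a given letter in
$w_1\cdots w_n$ to the positions of that letter in $v_1\cdots v_n$. It keeps
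them in order, because it adds the same constant to all their levels. So the
matching permutation is the $n$-cycle $\gamma$, and
$\sigma_j=\gamma^{j-1}(1)$. By \eqref{eq:tour} the $j$th step of $P$ is
$r_{\sigma_{j+1}}-r_{\sigma_j}$, which is negative exactly when
$\sigma_j>\sigma_{j+1}$.
\end{proof}

\begin{example}
In Example~\ref{ex:running}, the letters $N$ occupy positions $1,3,5,7,9$ in
the row $w_i$ and positions $3,7,10,12,13$ in the row $v_i$. Matching these in
order, and likewise the letters $E$, produces the cycle
$(1,3,7,12,9,13,11,8,5,10,6,4,2)$. Its cyclic ascents are at $j=1,2,3,5,9$,
the positions of the north steps of $P$.
\end{example}

\begin{remark}
The same order-preserving matching of equal letters is used to invert the
Burrows--Wheeler transform; see \cite{CDP}.
\end{remark}

\section{Zeta and eta via cores}\label{sec:cores}

This section is needed only by a reader who starts from the definition of
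$\zeta$ and $\eta$ in \cite[Definition 5.1]{CDH}. The equivalence is known
\cite{ALW,CDH}; we prove it by one count.

Label each unit box by the level of its southeast corner, and let $H$ be the
set of positive labels in the $a\times b$ grid below $P$. Anderson's core
$\core(P)$ \cite{Anderson} is the partition whose first column has hook lengths
$H$. Its \emph{$a$-rows} are the rows whose first hook length is the largest
element of $H$ in its class modulo $a$, and its \emph{$b$-rows} are defined
likewise. The partition $\lambda(P)$ lists the number of boxes of hook length
less than $b$ in each $a$-row. The partition $\mu(P)$ is defined with $a$ and
$b$ exchanged. Zero parts are ignored.

\begin{proposition}
The boxes of the grid above $\zeta(P)$ form $\lambda(P)$, and those above
$\eta(P)$ form the conjugate of $\mu(P)$.
\end{proposition}

\begin{proof}
Put $B=H\cup\ZZ_{<0}$. We use a standard fact about any partition with
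first-column hook lengths $H$ \cite[Chapter I, \S1, Example 1]{Macdonald}: the
hook lengths in the row with first hook length $h$ are the numbers $h-g$, for
integers $g<h$ with $g\notin B$.

Let $\mathcal N$ be the set of levels at which north steps of $P$ start, and
$\mathcal E$ the set of levels at which east steps end. These are systems of
nonnegative representatives modulo $a$ and modulo $b$, respectively. Read the
labels to the right of each north step, or below each east step, continuing
past the edge of the grid, where they are negative. No box of the grid has
label $0$, so
\[
B=\{p-ka: p\in\mathcal N,\ k\ge1\}=\{q-kb: q\in\mathcal E,\ k\ge1\}.
\]
In particular, the $a$-rows have as first hook lengths the positive numbers
$p-a$, and the $b$-rows the positive numbers $q-b$.

Let $h\in B$ and $q\in\mathcal E$. The interval $(h-b,h]$ contains one integer
congruent to $q$ modulo $b$, and this integer lies outside $B$ exactly when
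$q<h$. So the row with first hook length $h$ has
$\#\{q\in\mathcal E:q<h\}$ boxes of hook length less than $b$. This count is
zero if $h<0$. Taking $h=p-a$, and then exchanging the roles of $a$ and $b$, we
find that the parts of $\lambda(P)$ and $\mu(P)$ are, respectively,
\[
\#\{q\in\mathcal E: q+a<p\}\quad(p\in\mathcal N),
\qquad
\#\{p\in\mathcal N: p+b<q\}\quad(q\in\mathcal E).
\]
East steps start at the levels $q+a$, so the first numbers count the letters
$E$ before each $N$ of $\zeta(P)$. They are the row lengths above $\zeta(P)$.
North steps end at the levels $p+b$, so the second numbers count the letters
$N$ after each $E$ of $\eta(P)$. They are the column lengths above $\eta(P)$.
\end{proof}

\section{Two further applications}\label{sec:further}

\subsection{The inverse of zeta by repeated sorting}

The proof of Theorem~\ref{thm:zeta} constructs no preimage, but the same
inequality yields one. A related iteration for parking functions was proposed
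by Gorsky, Mazin, and Vazirani \cite{GMV} and justified in \cite{MTW}.

Let $Q=w_1\cdots w_n\in\DD_{a,b}$, and start from $x=(0,1,\dots,n-1)$. In one
\emph{round}, replace $x$ by the increasing rearrangement $x'$ of
$(x_1+w_1,\dots,x_n+w_n)$, and record the permutation $\pi$ with
$x'_{\pi(i)}=x_i+w_i$. Ties never occur: all the $w_i$ are congruent modulo
$n$, so the entries of $x$ remain distinct modulo $n$.

\begin{proposition}
Let $P=\zeta^{-1}(Q)$. Then $\pi=\gamma_P$ in all but at most $na^2b^2$ rounds.
\end{proposition}

\begin{proof}
By \eqref{eq:main}, $x'_{\pi(i)}-r_{\gamma(i)}=x_i-r_i$. So the nonnegative
integer $\sum_i(x_i-r_i)^2$ is unchanged by a round with $\pi=\gamma$, and by
Lemma~\ref{lem:rearr} it drops in every other round. Initially it is at most
$na^2b^2$, since $0\le i-1\le r_i\le ab$.
\end{proof}

One may stop as soon as $w_1w_{\pi(1)}\cdots w_{\pi^{n-1}(1)}$ is a Dyck path
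with zeta image $Q$.

\begin{example}
For $(a,b)=(2,3)$ and $Q=NENEE$, the first round turns $(0,1,2,3,4)$ into
$(-1,1,2,3,5)$. The second round sorts $(2,-1,5,1,3)$, so $\pi$ is the cycle
$(1,3,5,4,2)$. This gives $\zeta^{-1}(Q)=NNEEE$.
\end{example}

\subsection{General sweep maps}

Take any alphabet with integer weights $\wt$. In a word $u=u_1\cdots u_m$, give
$u_j$ the level $l_j=\wt(u_1)+\dots+\wt(u_j)$. The \emph{sweep} $\sw(u)$ of
\cite[Section 3.4]{ALW} lists the letters of levels $-1,-2,\dots$ and then
those of levels $\dots,2,1,0$, reading each level from right to left. Call $u$
a \emph{Dyck word} if no level is negative. The following was conjectured in
\cite{ALW}.

\begin{theorem}[\cite{TW}]
The map $\sw$ permutes the rearrangements of any given word, and it permutes
the Dyck words among them.
\end{theorem}

We reduce this to Lemma~\ref{lem:key} by three familiar devices: breaking ties
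by a perturbation \cite{ALW}, adding a step to close the path \cite{WXZ}, and
the uniqueness part of the cycle lemma \cite{DM}.

\begin{proof}
Put $\varepsilon=1/(m+1)$, and introduce a new letter $u_0=*$ of level $l_0=0$.
The numbers $t_j=-l_j-j\varepsilon$ for $0\le j\le m$ are distinct. Permute
them cyclically by $t_j\mapsto t_{j-1}$ and $t_0\mapsto t_m$. The displacement
of $t_j$ is $\wt(u_j)+\varepsilon$ for $j\geq1$, and that of $t_0$ is
$-l_m-m\varepsilon$. Within a rearrangement class, the displacement of $t_j$
thus depends only on the letter $u_j$.

Let $W$ list the letters $u_0,\dots,u_m$ in increasing order of $t_j$. Then
$W=X{*}Y$, where $\sw(u)=YX$ and $Y$ consists of the letters of negative level.
So $W$ is a cyclic shift of the word $\sw(u){*}$. Since our permutation is a
single cycle, Lemma~\ref{lem:key}(ii) shows that every nonempty proper prefix
of $W$ has positive total displacement. No other cyclic shift has this
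property: if $W=W'W''$ with both factors nonempty, then the totals of $W'$ and
$W''$ add up to zero, so that of $W''$ is negative.

Hence $\sw(u)$ determines $W$. By Lemma~\ref{lem:key}(i), $W$ determines the
cycle on its positions, and following this cycle from $*$ spells
$u_m,\dots,u_1$. So $\sw$ is injective on the finite set of rearrangements.

If $u$ is a Dyck word, then $Y$ is empty and $W=\sw(u){*}$. The first $k\le m$
letters of $\sw(u)$ then have total weight greater than $-k\varepsilon>-1$.
This weight is an integer, so $\sw(u)$ is a Dyck word.
\end{proof}

\begin{thebibliography}{MTW19}

\bibitem[And02]{Anderson}
J.~Anderson, \emph{Partitions which are simultaneously $t_1$- and $t_2$-core},
Discrete Math. \textbf{248} (2002), 237--243.

\bibitem[AHJ14]{AHJ}
D.~Armstrong, C.~R.~H. Hanusa, and B.~C. Jones, \emph{Results and conjectures
on simultaneous core partitions}, European J. Combin. \textbf{41} (2014),
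205--220.

\bibitem[ALW15]{ALW}
D.~Armstrong, N.~A. Loehr, and G.~S. Warrington, \emph{Sweep maps: a continuous
family of sorting algorithms}, Adv. Math. \textbf{284} (2015), 159--185.

\bibitem[CDH16]{CDH}
C.~Ceballos, T.~Denton, and C.~R.~H. Hanusa, \emph{Combinatorics of the zeta
map on rational Dyck paths}, J. Combin. Theory Ser. A \textbf{141} (2016),
33--77; arXiv:1504.06383.

\bibitem[CDP05]{CDP}
M.~Crochemore, J.~D\'esarm\'enien, and D.~Perrin, \emph{A note on the
Burrows--Wheeler transformation}, Theoret. Comput. Sci. \textbf{332} (2005),
567--572.

\bibitem[DM47]{DM}
A.~Dvoretzky and T.~Motzkin, \emph{A problem of arrangements}, Duke Math. J.
\textbf{14} (1947), 305--313.

\bibitem[GX16]{GX}
A.~M. Garsia and G.~Xin, \emph{Inverting the rational sweep map},
arXiv:1602.02346.

\bibitem[GM14]{GM}
E.~Gorsky and M.~Mazin, \emph{Compactified Jacobians and $q,t$-Catalan numbers,
II}, J. Algebraic Combin. \textbf{39} (2014), 153--186.

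\bibitem[GMV16]{GMV}
E.~Gorsky, M.~Mazin, and M.~Vazirani, \emph{Affine permutations and rational
slope parking functions}, Trans. Amer. Math. Soc. \textbf{368} (2016),
8403--8445.

\bibitem[Hag08]{Haglund}
J.~Haglund, \emph{The $q,t$-Catalan numbers and the space of diagonal
harmonics}, University Lecture Series, vol.~41, Amer. Math. Soc., 2008.

\bibitem[HLP52]{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd ed.,
Cambridge University Press, 1952.

\bibitem[Loe05]{Loehr}
N.~A. Loehr, \emph{Conjectured statistics for the higher $q,t$-Catalan
sequences}, Electron. J. Combin. \textbf{12} (2005), R9.

\bibitem[Mac95]{Macdonald}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[MTW19]{MTW}
J.~McCammond, H.~Thomas, and N.~Williams, \emph{Fixed points of parking
functions}, arXiv:1901.02906.

\bibitem[TW18]{TW}
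H.~Thomas and N.~Williams, \emph{Sweeping up zeta}, Selecta Math. (N.S.)
\textbf{24} (2018), 2003--2034; arXiv:1512.01483.

\bibitem[WXZ23]{WXZ}
Y.~Wang, G.~Xin, and Y.~Zhang, \emph{Inverting the general order sweep map},
arXiv:2307.15357.

\end{thebibliography}

\end{document}
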